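\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}

\begin{document}

\title{\sc\Large Rigidity of integrable (3+1)-dimensional systems\\
and contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of differential or difference equations of any order, in four
or more independent variables, whose dispersion relation is irreducible and
whose waves interact elastically. We prove that such a system is formally
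linearizable unless all its variables are continuous and its dispersion relation
is homogeneous. If it is genuinely nonlinear, then it has exactly four
independent variables and its waves interact through the contact bracket.
It follows that the (3+1)-dimensional systems of this kind with contact Lax
pairs have neither integrable dispersive deformations nor integrable
discretizations: every higher-order deformation which keeps the Lax pair comes
from a formal quasi-local change of variables.
\end{abstract}

\section{Introduction}\label{intro}

The classical soliton equations are dispersive and have at most three
independent variables. Whether they have relatives in four variables is one of
the oldest questions of the subject, cf.\ e.g.\ \cite{ac}. The main known
four-dimensional integrable systems are dispersionless. Besides the self-duality
equations they include the systems found by Sergyeyev \cite{s,s2}, which express
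the compatibility of contact Lax pairs
\begin{equation}\label{lax}
\psi_y=\psi_z f(\psi_x/\psi_z,\bu),\qquad \psi_t=\psi_z g(\psi_x/\psi_z,\bu).
\end{equation}
These systems read $f_t-g_y+\{f,g\}=0$, where $f=f(p,\bu)$, $g=g(p,\bu)$ and
\begin{equation}\label{cb}
\{f,g\}=f_pg_x-g_pf_x-p(f_pg_z-g_pf_z)+fg_z-gf_z
\end{equation}
is the contact bracket. One of them generalizes the dispersionless
Kadomtsev--Petviashvili (KP) equation. It was suggested in \cite{s} that
dispersive deformations of (\ref{lax}), in the spirit of \cite{fmn}, or its
discretizations could lead to dispersive or discrete integrable systems in four
variables.

We show below that this does not happen, for a reason which applies to systems
of any order. We also show that the contact bracket is the only possible
interaction for a genuinely nonlinear integrable system in four or more
variables with an irreducible dispersion relation.

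Let $x=(x_1,\dots,x_d)$, $d\geq4$, be independent variables, each of them
continuous or discrete, and let $\bu$ have $N$ components. An autonomous
analytic system of $N$ equations, expanded about a constant solution, has the
form
\begin{equation}\label{sys}
A\bu=\sum_{r\geq2}\frac{1}{r!}V_r[\bu,\dots,\bu].
\end{equation}
Here $A$ is a linear operator and $V_r$ is a symmetric $r$-linear one. They act
on exponentials $\exp(k\cdot x)$ through their symbols $A(k)$ and
$V_r(k_1,\dots,k_r)$. The wave vectors $k$ belong to the algebraic group
$G=\C^{d_0}\times(\C/2\pi i\mathbb{Z})^{d-d_0}$, where $d_0$ is the number of
continuous variables. The symbols are polynomials, by which we mean polynomials
in $k^j$, $j\leq d_0$, and $\exp(\pm k^j)$, $j>d_0$.

Put $D(k)=\det A(k)$. We call $X=\{D=0\}$ the {\em dispersion variety} and
denote its smooth part by $X^\circ$. System (\ref{sys}) is {\em nondegenerate}
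if $D$ is irreducible and $X$ is not invariant under a one-parameter group of
translations. The second condition says that all $d$ variables are essential;
equivalently, the conormals of $X$ span a space of dimension $d$.

For $k\in X^\circ$ the kernel of $A(k)$ is spanned by one vector $e(k)$, the
{\em polarization}. Let $k_1,\dots,k_m\in X$ be generic, $[m]=\{1,\dots,m\}$ and
$k_I=\sum_{i\in I}k_i$. Modulo the squares of the amplitudes $c_i$, system
(\ref{sys}) has a unique {\em multi-wave solution}
\[
\bu=\sum_{\emptyset\neq I\subset[m]}u_I\exp(k_I\cdot x)\prod_{i\in I}c_i,
\qquad u_{\{i\}}=e(k_i).
\]
Its coefficients are found from
\begin{equation}\label{rec}
A(k_I)u_I=\sum V_r(k_{I_1},\dots,k_{I_r})[u_{I_1},\dots,u_{I_r}],
\end{equation}
the sum being over the partitions of $I$ into $r\geq2$ parts. We say that
(\ref{sys}) is {\em elastic} if for every $m\geq3$ the coefficient $u_{[m]}$ has
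no pole along the resonance hypersurface $D(k_{[m]})=0$ in $X^m$. In other
words, all singularities come from pairs of waves.

Elasticity is the notion of integrability used in this paper, and it is a weak
one. It holds for equations with Hirota's multisoliton solutions, whose only
denominators are $D(k_i+k_j)$, see \cite{h}. It follows from the existence of a
single higher symmetry, possibly nonlocal (Proposition~\ref{sym}). It also
follows from a contact Lax pair, deformed or not (Theorem~\ref{t3}).

When $D$ is homogeneous, linear waves have no dispersion, and each of them is in
resonance with its second harmonic. The system is then called {\em genuinely
nonlinear} if $V_2(k,k)[e(k),e(k)]$ is not in the image of $A(2k)$ for generic
$k\in X$, and {\em linearly degenerate} otherwise. For first-order quasilinear
systems these are the usual notions: genuine nonlinearity means that the
derivative of $D(k)$ with respect to the constant solution, in the direction
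$e(k)$, is not zero.

\begin{thm}\label{t1}
For a nondegenerate elastic system (\ref{sys}) in $d\geq4$ variables exactly one
of the following holds:
\begin{enumerate}
\item[(i)] the system is formally linearizable: a series
$\bu=\bv+\sum_{r\geq2}P_r[\bv,\dots,\bv]/r!$ with polynomial symbols takes the
solutions of $A\bv=0$ to solutions of (\ref{sys});
\item[(ii)] all variables are continuous, $D$ is homogeneous, $X$ is swept out
by a one-parameter family of linear subspaces of codimension two, $u_{12}$ has a
simple pole along the pairs lying in the same subspace, and the system is
linearly degenerate;
\item[(iii)] $d=4$, all variables are continuous, and the system is genuinely
nonlinear. In suitable linear coordinates $k=(k_x,k_y,k_z,k_t)$ the variety $X$
is swept out by the planes
\begin{equation}\label{dev}
k=a\,\eta(p)+b\,\eta'(p),\qquad \eta(p)=(p,f(p),1,g(p)),
\end{equation}
and, for a suitable normalization of $e$, the polar part of $u_{12}$ is that of
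\begin{equation}\label{univ}
\left(\frac{b_1+b_2}{(p_1-p_2)^2}-\frac{a_1-a_2}{p_1-p_2}\right)e(k_1+k_2).
\end{equation}
\end{enumerate}
\end{thm}

We shall see that (\ref{univ}) is the contact bracket (\ref{cb}) written as a
residue.

The closest earlier work is that of Zakharov and Schulman \cite{zs1,zs2}. They
showed that an additional integral of a Hamiltonian wave system either makes the
scattering trivial or makes it factor through three-wave processes, the latter
requiring a so-called degenerate dispersion law. Elasticity is an algebraic form
of this factorization, and Propositions~\ref{sym} and \ref{lin} are versions of
their arguments. Cancellation of poles between channels is the idea behind the
four-particle test \cite{bc}, and Lie algebras were read off from cubic
interactions in \cite{mo,pon}. In those papers the dispersion variety is the
light cone, while here it is unknown. For a twisted cubic $\eta$ the variety
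(\ref{dev}) occurs in $GL(2)$ geometry \cite{fk,km}. Linear degeneracy in high
dimensions was conjectured in \cite{fkk} for first-order systems integrable by
hydrodynamic reductions, which is a different notion of integrability.

In Section~\ref{mr} we state the results on deformations. Section~\ref{mw}
collects the basic properties of multi-wave solutions. In
Sections~\ref{rul} and \ref{con} we determine the dispersion variety and the
interaction, and thereby prove Theorem~\ref{t1}. Sections~\ref{rig} and
\ref{clp} contain the proofs of the results on deformations, and
Section~\ref{exa} gives examples.

\section{Deformations of (3+1)-dimensional systems}\label{mr}

Consider a dispersionless system of $N$ equations $\sum_iA_i(\bu)\bu_{x_i}=0$
and a constant solution $\bu_0$. As in \cite{fmn}, a {\em deformation} is a
formal series
\begin{equation}\label{def}
\mathcal{F}[\bu]=\sum_iA_i(\bu)\bu_{x_i}+\sum_{j\geq1}\ep^j\mathcal{F}_j=0.
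\end{equation}
Here $\mathcal{F}_j$ is a polynomial in the derivatives of $\bu$ with $j+1$
differentiations in each term, and its coefficients are analytic near $\bu_0$.
The linearization at $\bu_0$ has determinant
$D_\ep=D+\sum_{j\geq1}\ep^jD^{(j)}$, with $D^{(j)}$ homogeneous of degree $N+j$.

Near a point of $X^\circ$ the equation $D_\ep=0$ can be solved for one
coordinate as a series in $\ep$. The $u_I$ then become series in $\ep$ whose
coefficients are meromorphic functions of points of $X^\circ$. The deformation
is {\em elastic} if for $m\geq3$ no coefficient of $u_{[m]}$ has a pole along
$D(k_{[m]})=0$.

A series $P[\bu]=\sum_{r\geq1}P_r[\bu,\dots,\bu]/r!$ is {\em quasi-local} if its
symbols are rational and their denominators are products of factors $q(k_I)$,
where the polynomials $q$ are not divisible by $D$; cf.\ \cite{my,w}. Thus
operators such as $\p_x^{-1}$ are allowed, but resonant denominators are not.

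\begin{thm}\label{t2}
Let a dispersionless system in $d\geq4$ variables be nondegenerate and not
formally linearizable at $\bu_0$, and let (\ref{def}) be an elastic deformation
of it.
\begin{enumerate}
\item[(a)] Every $D^{(j)}$ is divisible by $D$, so the deformation has no
dispersion. It is not the Taylor expansion of a difference scheme with mesh
$\ep$ in one or more of the variables.
\item[(b)] If the system is genuinely nonlinear, the deformation is trivial:
there is a transformation $P=\mathrm{id}+O(\ep)$, quasi-local at each order in
$\ep$, which takes the multi-wave solutions of the undeformed system to those of
(\ref{def}).
\end{enumerate}
\end{thm}

Now turn to the two classes of Lax functions found in \cite{s}, namely
\begin{equation}\label{pol}
f=p^{n_1+1}+\sum_{i=0}^{n_1}f_ip^i,\qquad
g=p^{n_2+1}+\frac{n_2}{n_1}f_{n_1}p^{n_2}+\sum_{j=0}^{n_2-1}g_jp^j
\end{equation}
and
\begin{equation}\label{rat}
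f=\sum_{i=1}^{n_1}\frac{f_i}{p-v_i},\qquad
g=\sum_{j=1}^{n_2}\frac{g_j}{p-\tilde v_j}.
\end{equation}
Here $n_1,n_2\geq1$, and $\bu$ consists of all the coefficients and poles. The
compatibility condition is a system of $N$ equations for $N$ unknowns, where
$N=n_1+n_2+1$ and $N=2(n_1+n_2)$ respectively.

A {\em deformed Lax pair} has the form
\begin{equation}\label{dlax}
\begin{array}{l}
\psi_y=L_1:=\psi_zf(\psi_x/\psi_z,\bu)+\sum_{j\geq1}\ep^jL_{1j},\\[2mm]
\psi_t=L_2:=\psi_zg(\psi_x/\psi_z,\bu)+\sum_{j\geq1}\ep^jL_{2j}.
\end{array}
\end{equation}
The $L_{ij}$ are polynomials in the derivatives of $\bu$ and the $x$- and
$z$-derivatives of $\psi_x,\psi_z$, with $j$ differentiations in each term.
Their coefficients are analytic for $\bu$ near $\bu_0$ and $(\psi_x,\psi_z)$ in
some open set. Scalar linear pseudodifferential Lax pairs quantizing (\ref{lax})
take this form after the substitution $\Psi=\exp(\psi/\ep)$. We say that
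(\ref{def}) {\em admits} (\ref{dlax}) if $\psi_{yt}-\psi_{ty}$, computed from
(\ref{dlax}), equals $\Delta(\mathcal{F})$. Here $\Delta$ is a series in $\ep$
of linear differential operators with coefficients of the same kind, graded in
the same way.

\begin{thm}\label{t3}
Let $f,g$ be given by (\ref{pol}) with $n_1\neq n_2$, or by (\ref{rat}), and let
$\bu_0$ be generic. The associated system is nondegenerate, elastic and
genuinely nonlinear. Every deformation of it which admits a deformed Lax pair is
elastic. Hence such a deformation has no dispersion, is not a discretization,
and is trivial in the sense of Theorem~\ref{t2}.
\end{thm}

Let us point out the limits of these statements. They concern formal expansions
about a constant solution. We do not claim that the transformation in
Theorem~\ref{t2}(b) is local. Systems with a reducible dispersion relation and
nonlocal equations such as those of \cite{fo} are not covered.

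\section{Multi-wave solutions}\label{mw}

From now on (\ref{sys}) is nondegenerate, and we write $D_I=D(k_I)$. The
translations preserving $X$ form a finite group. Hence $X+X$ is dense in $G$,
and there are only finitely many $c$ with $X+c=\pm X$. In particular $D_I$ does
not vanish identically for $|I|\geq2$, so (\ref{rec}) can be solved.

\begin{pro}\label{gen}
Let $m\geq2$ and let $R$ be an irreducible component of
$\{D_{[m]}=0\}\subset X^m$. Any $m-1$ of the vectors $k_1,\dots,k_m,k_{[m]}$
define a dominant map $R\to X^{m-1}$.
\end{pro}
\noindent{\em Proof.} We have $\dim R=m(d-1)-1$. The sum or the difference $c$
of the two omitted vectors is a signed sum of the chosen ones. So the fibres of
the map have dimension at most $d-1$, with equality for only finitely many $c$.
If the map were not dominant, its image would be dense in a hypersurface of
$X^{m-1}$ on which $c$ is constant. But the level sets of $c$ have codimension
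at least $d-1>1$.

\medskip

Thus at a generic point of $R$ each of $k_1,\dots,k_m,k_{[m]}$ is generic in
$X$, and each $k_I$ with $1<|I|<m$ is generic in $G$. The right-hand side of
(\ref{rec}) is holomorphic at such a point.

Let $\I\subset X\times X$ be the closure of the polar set of $u_{12}$. It is a
union of components of $\{D_{12}=0\}$. If the system is elastic, then by
induction $u_I$ is holomorphic on $(X^\circ)^{|I|}$ wherever no pair $(k_i,k_j)$
lies in $\I$.

We write $\equiv$ for equality modulo holomorphic functions. The adjugate of $A$
has rank one on $X^\circ$, so locally $A^{-1}\equiv e\,e^*/D$. Here the row
$e^*$ spans the left kernel of $A$ on $X$, and $e,e^*$ are extended
holomorphically off $X$. Therefore
\[
u_{12}\equiv\omega\,e(k_{12}),\qquad \omega=\frac{w(k_1,k_2)}{D_{12}},\qquad
w(k_1,k_2)=e^*(k_{12})V_2[e(k_1),e(k_2)].
\]
The coefficient $u_{12}$ enters (\ref{rec}) in the same way as a single wave
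with wave vector $k_{12}$. Hence, at a generic point of $\{D_{12}=0\}\subset
X^m$,
\begin{equation}\label{fac}
u_{[m]}\equiv\omega(k_1,k_2)\,u_{[m-1]}(k_{12},k_3,\dots,k_m).
\end{equation}

A quasi-local series $S$ is a {\em symmetry} if $S[\bu]$ solves the linearized
system for every multi-wave solution $\bu$. Then $S_1(k)e(k)=\varphi(k)e(k)$ for
a rational function $\varphi$ on $X$. We call $S$ a {\em higher} symmetry if
$\varphi$ is not the restriction of an affine function.

\begin{pro}\label{sym}
A system with a higher symmetry is elastic.
\end{pro}
\noindent{\em Proof.} Both $S[\bu]$ and $\sum_i\varphi(k_i)c_i\,\p\bu/\p c_i$
solve the linearized system. They have the same terms linear in the $c_i$, so
they coincide. Suppose that $u_{[m]}$, $m\geq3$, has a pole along a component
$R$ of $\{D_{[m]}=0\}$. Comparing polar parts gives
$\sum_i\varphi(k_i)=\varphi(k_{[m]})$ on $R$.

For $k\in X$ let $\Lambda(k)$ be the affine line of covectors whose restriction
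to $T_kX$ is $d\varphi$. By Proposition~\ref{gen}, the conormals at $k_1$ and
$k_{[m]}$ are not parallel at a generic point of $R$. The Lagrange multiplier
rule then shows that $\Lambda(k_1),\dots,\Lambda(k_m)$ have a common point. By
Proposition~\ref{gen} again, any two generic lines $\Lambda(k)$ meet. So these
lines lie in a plane or pass through a point. The first is impossible because
their directions are the conormals of $X$. The second means that $\varphi$ is
affine.

\begin{pro}\label{lin}
An elastic system is formally linearizable if and only if $\I=\emptyset$.
\end{pro}
\noindent{\em Proof.} If it is linearizable, then $u_{12}=P_2[e(k_1),e(k_2)]$
has no poles. Conversely, let $\I=\emptyset$. Let $M$ be the quotient of
$\C[G]^N$ by the rows of $A$, and let $M_m$ be its $m$th tensor power over $\C$.
This is the module of symbols of scalar $m$-linear operators, modulo those which
vanish by virtue of $A\bv=0$. Once $P_2,\dots,P_{m-1}$ are found, we must solve
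an equation $A(k_{[m]})P_m=Q_m$ in $M_m^N$.

Over a regular ring, the associated primes of a module with a free resolution of
length $j$ have height at most $j$ (Auslander--Buchsbaum). The module $M_m$ has
a resolution of length $m$ and is supported on $X^m$. Hence $D_{[m]}$ is not a
zero divisor on it, and $A(k_{[m]})$ is injective on $M_m^N$. The cokernel has a
resolution of length $m+1$, so its associated primes correspond to components of
$\{D_{[m]}=0\}\subset X^m$. It is thus enough to solve the equation at the
generic points of these components. There, evaluation on the polarizations
identifies $M_m$ with the functions on $X^m$, and $u_{[m]}$ is a regular
solution. Symmetrizing $P_m$ completes the induction.

\begin{pro}\label{equiv}
Let two elastic systems have the same dispersion variety. Suppose that, for some
rational polarizations $e$ and $\tilde e$, we have $\omega\equiv\tilde\omega$ at
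the generic points of $\{D_{12}=0\}$. Then a quasi-local series $P$ takes the
multi-wave solutions of the first system to those of the second.
\end{pro}
\noindent{\em Proof.} Choose a rational $P_1$ with $P_1e=\tilde e$ on $X$.
Choose a polynomial $q$, not divisible by $D$, which vanishes on the singular
locus of $X$ and on the poles of $e$, $\tilde e$ and $P_1$. Given
$P_1,\dots,P_{m-1}$, we need $P_m$ such that on $X^m$
\[
P_m[e(k_1),\dots,e(k_m)]=\tilde u_{[m]}-\sum P_r[u_{I_1},\dots,u_{I_r}],
\]
the sum being over the partitions of $[m]$ into $r<m$ parts. Away from the zeros
of the $q(k_I)$, the right-hand side can have poles only along $D_{ij}=0$. By
(\ref{fac}), its polar part along $D_{12}=0$ is $\omega$ times the defect of the
same equation for the $m-1$ waves $k_{12},k_3,\dots,k_m$. This defect vanishes
for $k_{12}\in X$, so it is divisible by $D_{12}$, and there is no pole.

The right-hand side is therefore regular on the smooth affine variety
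$X^m\setminus\{\prod_Iq(k_I)=0\}$. Extend it to
$G^m\setminus\{\prod_Iq(k_I)=0\}$, multiply by
$\ell(k_1)\otimes\dots\otimes\ell(k_m)$, where $\ell$ is a rational row with
$\ell e=1$ whose poles are also included in $q$, and symmetrize. This gives
$P_m$.

\section{Resonances and rulings}\label{rul}

In this section and the next the system is elastic and $\I\neq\emptyset$. Call
$(k_1,k_2)\in\I$ a {\em good} point if the following conditions hold:
$k_1,k_2,k_{12}\in X^\circ$; the set $\I$ is smooth there, with a local equation
$\zeta$; the functions $w$ and $D_{12}$ are powers of $\zeta$ times units; and
the three maps $k_1,k_2,k_{12}\colon\I\to X$ are submersions. By
Proposition~\ref{gen} the generic points of $\I$ are good.

\begin{pro}\label{jac}
Let $(k_1,k_2)$ and $(k_{12},k_3)$ be good points of $\I$. Then for
$(i,j)=(1,2)$ or $(2,1)$ we have $(k_i,k_3)\in\I$ and, unless $k_{i3}$ is a
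singular point of $X$, also $(k_{i3},k_j)\in\I$.
\end{pro}
\noindent{\em Proof.} Let $\cO$ be the local ring of $X^3$ at $(k_1,k_2,k_3)$,
and put
\[
Z=e^*(k_{123})\bigl(V_2[u_{12},e_3]+V_2[u_{13},e_2]+V_2[u_{23},e_1]
+V_3[e_1,e_2,e_3]\bigr),
\]
where $e_i=e(k_i)$. Elasticity means that $D_{12}D_{13}D_{23}Z$ is divisible by
$D_{123}$ in $\cO$. By Proposition~\ref{gen}, $D_{123}$ is coprime to
$D_{12}D_{13}D_{23}$.

Suppose the claim fails. Then for $i=1,2$ the term of $Z$ containing $u_{i3}$
lies in $\cO+\cO D_{123}/D_{i3}$. This is clear if $(k_i,k_3)\notin\I$.
Otherwise the term equals $w(k_i,k_3)w(k_{i3},k_j)/D_{i3}$ modulo $\cO$, and
$w(k_{i3},k_j)\in(D_{i3},D_{123})$ because $(k_{i3},k_j)\notin\I$. It follows
that
\begin{equation}\label{ideal}
w(k_1,k_2)\,w(k_{12},k_3)\in(D_{12},D_{123}).
\end{equation}

Let $\zeta$ and $\tilde\zeta$ be the local equations of $\I$ at the two good
points, pulled back to $X^3$. They are part of a coordinate system, since only
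$\tilde\zeta$ has a nonzero derivative in $k_3$. Up to units,
$w(k_1,k_2)=\zeta^i$ and $D_{12}=\zeta^{i'}$ with $i<i'$. Likewise, modulo
$D_{12}$, we have $w(k_{12},k_3)=\tilde\zeta^j$ and $D_{123}=\tilde\zeta^{j'}$
with $j<j'$. As $\zeta^i\tilde\zeta^j\notin(\zeta^{i'},\tilde\zeta^{j'})$, this
contradicts (\ref{ideal}).

\medskip

The next statement is in the spirit of Terracini's lemma. It is here that three
and four variables part company.

\begin{pro}\label{sum}
Let $B$ and $Y$ be germs of submanifolds of codimension two in $G$ with
$B+Y\subset X$. Then they are pieces of parallel affine subspaces.
\end{pro}
\noindent{\em Proof.} Let $s$ and $\tilde s$ be coordinates on $B$ and $Y$, and
let $N_B(s)$ and $N_Y(\tilde s)$ be the two-dimensional conormal spaces. If
$N_B(s)=N_Y(\tilde s)$ identically, both are constant and we are done.

Otherwise the sum map $B\times Y\to X$ has generic rank $d-1$. The conormal
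$\nu(s,\tilde s)$ of $X$ at a generic sum then spans $N_B(s)\cap N_Y(\tilde s)$,
and the values of $\nu$ span a space of dimension $d$. The direction of $\nu$
depends on $s$, since otherwise all values of $\nu$ would lie in one plane
$N_B(s_0)$. For the same reason it depends on $\tilde s$.

Fix a generic $\tilde s$ and let $T$ be the tangent space of $Y$ there. For
$\nu_0\in N_Y(\tilde s)$ let $Q_{\nu_0}$ be the second fundamental form of $Y$;
it is symmetric and depends linearly on $\nu_0$. For $\nu_0=\nu(s,\tilde s)$ it
is, up to sign, the restriction to $T$ of the derivatives of $\nu$ in
$\tilde s$. These derivatives lie in $N_B(s)$ and are not all multiples of
$\nu$. So $Q_{\nu(s,\tilde s)}$ has rank one, and its image is the line
$N_B(s)|_T$.

As $s$ varies, $\nu(s,\tilde s)$ takes infinitely many directions in
$N_Y(\tilde s)$. Hence all the forms $Q_{\nu_0}$ have rank at most one, and so
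they are proportional. Thus the line $N_B(s)|_T$ does not depend on $s$, and all
the planes $N_B(s)$ lie in one space of dimension three. This space contains all
values of $\nu$, which contradicts $d\geq4$.

\begin{pro}\label{cone}
All variables are continuous, and $X$ is swept out by a one-parameter family of
linear subspaces of codimension two. The set $\I$ is the closure of the set of
pairs lying in the same subspace.
\end{pro}
\noindent{\em Proof.} For generic $k\in X$ let $B$ be a component of
$\{k_1:(k_1,k-k_1)\in\I\}$ and $Y$ a component of $\{k_3:(k,k_3)\in\I\}$. Both
sets are nonempty and of pure dimension $d-2$. By Proposition~\ref{jac}, either
$B+Y$ or $(k-B)+Y$ lies in $X$. By Proposition~\ref{sum}, all such $B$ and $Y$
are cosets of one connected algebraic subgroup $H(k)$ of codimension two.

Let $(k_1,k_2)$ be a generic point of a component of $\I$. For $k_2'$ near $k_2$
in $k_2+H(k_1)$ we have $(k_1,k_2')\in\I$, and therefore $k_1+H(k_2')\subset X$.
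If $H(k_2')$ varied with $k_2'$, these cosets would fill an open part of the
tangent hyperplane of $X$ at $k_1$, contrary to nondegeneracy. So
$H(k_2')=H(k_2)$, and
\[
(k_1+H(k_2))\times(k_2+H(k_1))\subset\I .
\]
Then $k_{12}+H(k_1)+H(k_2)\subset X$, which forces $H(k_1)=H(k_2)$. The same
inclusion now shows that $H(k_{12})=H(k_1)$.

Thus the cosets $k+H(k)$ form a one-parameter family sweeping out $X$. We call
them {\em rulings}. Each component of $\I$ is a one-parameter family of products
of two parallel rulings, and the sum of these is again a ruling. The subgroup
$H(k)$ is not constant, by nondegeneracy. Its toric part is trivial: there are
only countably many subtori, and one which occurs for infinitely many rulings
preserves $X$. So $H(k)\subset\C^{d_0}$.

It remains to show that the rulings pass through the origin. The argument is
modelled on the nilpotency of a Lie algebra with an invertible derivation
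\cite{j}. Fix a generic subgroup $H$ of our family, and let $\Gamma\subset G/H$
be the finite set of rulings parallel to it. For $\Pi,\Pi'\in\Gamma$ write
$\Pi\sim\Pi'$ if $\Pi\times\Pi'\subset\I$. As $H$ is generic, the generic points
of such a product are good. The relation is symmetric, and:
\begin{enumerate}
\item[(A)] if $\Pi\sim\Pi'$ then $\Pi+\Pi'\in\Gamma$;
\item[(B)] for every $\Pi\in\Gamma$ there is $\Pi'\in\Gamma$ with $\Pi\sim\Pi'$;
\item[(C)] if $\Pi_1\sim\Pi_2$ and $\Pi_1+\Pi_2\sim\Pi_3$, then
$\Pi_i\sim\Pi_3$ and $\Pi_i+\Pi_3\sim\Pi_j$ for $(i,j)=(1,2)$ or $(2,1)$.
\end{enumerate}
Here (C) is Proposition~\ref{jac} at a generic point of
$\Pi_1\times\Pi_2\times\Pi_3$; the point $k_{i3}$ is smooth by (A).

Call $(\Pi_0;\Pi_1,\dots,\Pi_r)$, $r\geq1$, a {\em chain} if
$\Pi_0+\dots+\Pi_{j-1}\sim\Pi_j$ for all $j\geq1$, and call it {\em closed} if
$\Pi_1+\dots+\Pi_r=0$. By (A) and (B) there are arbitrarily long chains. Their
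partial sums lie in the finite set $\Gamma$, so closed chains exist. Take a
shortest one. By (C), two neighbours $\Pi_j,\Pi_{j+1}$, $j\geq1$, can be either
interchanged or replaced by their sum, and in a shortest closed chain the latter
is impossible. Now $(\Pi_0+\Pi_1;\Pi_2,\dots,\Pi_r,\Pi_1)$ is also a shortest
closed chain, and hence so is $(\Pi_0+\Pi_1;\Pi_1,\dots,\Pi_r)$. Repeating this,
we find $\Pi_0+j\Pi_1\in\Gamma$ for all $j\geq0$.

Therefore $\Pi_1$ has finite order in $G/H$, that is, $\Pi_1=k_0+H$ for a
torsion point $k_0$ of $G$. One such point serves for infinitely many $H$, so
$X\subset k_0+\C^{d_0}$. By nondegeneracy $d_0=d$, and then $k_0=0$. Infinitely
many rulings contain the origin, hence all of them do, and $\Gamma=\{0\}$.

\section{The contact bracket}\label{con}

Let $\K$ be the function field of the curve of rulings. Take a nonconstant
$\lambda\in\K$ as a local coordinate, and denote $\p/\p\lambda$ by a prime.
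After a linear change of variables, $X$ is parametrized by
\[
k(\xi,\lambda)=(\xi,\mathsf f(\xi,\lambda),\mathsf g(\xi,\lambda)),\qquad
\xi\in\C^{d-2},
\]
where $\mathsf f,\mathsf g$ are linear forms in $\xi$ with coefficients in $\K$.
The set $\I$ is given by $\lambda_1=\lambda_2$. We put $\xi_{12}=\xi_1+\xi_2$,
and so on.

The vector $k_{12}-k(\xi_{12},\lambda_2)$ equals
$(\lambda_1-\lambda_2)(0,\mathsf f'(\xi_1),\mathsf g'(\xi_1))$ to first order.
If the forms $\mathsf f'$ and $\mathsf g'$ are independent, it is generically
transversal to $X$, so $D_{12}$ has a simple zero along $\I$.

Otherwise we may assume that $\mathsf g'=\mu\mathsf f'$, where $\mu\in\K$ is not
constant because $X$ is not a hyperplane. Let $b$ be any nonzero $\K$-multiple
of $\mathsf f'$, and write $b_I=b(\xi_I)$. Choose $\bar\lambda$ so that $k_{12}$
and $k(\xi_{12},\bar\lambda)$ differ only in the last component. Then
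\begin{equation}\label{bar}
\bar\lambda=\lambda_2+\frac{b_1}{b_{12}}(\lambda_1-\lambda_2)
+O\bigl((\lambda_1-\lambda_2)^2\bigr).
\end{equation}
The last components differ by
$\sum_{i=1}^2\int_{\bar\lambda}^{\lambda_i}(\mu(\lambda)-\mu(\bar\lambda))
\mathsf f'(\xi_i,\lambda)\,d\lambda$. To leading order this is a nonzero
$\K$-multiple of $(\lambda_1-\lambda_2)^2b_1b_2/b_{12}$. So in this case
$D_{12}$ has a double zero along $\I$.

Hence the pole of $\omega$ is simple or double. Suppose from now on that it is
double. Note that $b$ and $b'$ are independent. Otherwise the kernel of $b$
would be constant, and for $\xi$ in it the vector $k(\xi,\lambda)$ would lie in
all rulings, contrary to nondegeneracy.

Take a rational polarization, and define $\sigma\neq0$ and $\gamma$ in
$\K(\xi_1,\xi_2)$ by
\begin{equation}\label{om}
\omega\equiv\frac{\sigma b_{12}}{(\lambda_1-\lambda_2)^2}
+\frac{\gamma+(\sigma b_1)'}{\lambda_1-\lambda_2},
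\end{equation}
where the numerators are taken at $\lambda_2$. For functions $\phi_1,\phi_2$ of
$\lambda$ with weights $\xi_1,\xi_2$ define a function of weight $\xi_{12}$ by
\begin{equation}\label{br}
[\phi_1,\phi_2]=\sigma\,(b_2\phi_1'\phi_2-b_1\phi_1\phi_2')
+\gamma\,\phi_1\phi_2 .
\end{equation}
Let $\Phi$ be holomorphic near $k_{12}$. By (\ref{bar}),
\begin{equation}\label{res}
\Res_{\lambda_1=\lambda_2}\phi_1(\lambda_1)\phi_2(\lambda_2)\,\omega\,
\Phi(k_{12})=[\phi_1,\phi_2]\Phi+(\sigma b_1\phi_1\phi_2\Phi)',
\end{equation}
where on the right $\Phi$ stands for $\Phi(k(\xi_{12},\lambda))$. Replacing $e$
by $\rho e$ replaces the bracket by
$\rho_{12}^{-1}[\rho_1\phi_1,\rho_2\phi_2]$, where
$\rho_I=\rho(\xi_I,\lambda)$.

\begin{pro}\label{lie}
For generic weights the bracket (\ref{br}) is skew-symmetric and satisfies the
Jacobi identity.
\end{pro}
\noindent{\em Proof.} We use the contour argument familiar from vertex algebras,
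together with the following remark. If $J\Phi=(L\Phi)'$ for all $\Phi$, where
$J$ is a function and $L$ a linear differential operator, then $L=0$ and $J=0$.

The residues of $h(\lambda_1,\lambda_2)/(\lambda_1-\lambda_2)^2$ in $\lambda_1$
and in $\lambda_2$ add up to $h(\lambda,\lambda)'$. Since $\omega$ is symmetric,
(\ref{res}) and the remark give skew-symmetry.

Next, take a row $\ell$ with $\ell e=1$, and put
$U=\phi_1\phi_2\phi_3\,\Phi(k_{123})\,\ell(k_{123})u_{123}$. By elasticity the
poles of $U$ lie on the diagonals $\lambda_i=\lambda_j$. So by Cauchy's theorem
\[
\Res_{\lambda_1=\lambda_3}\Res_{\lambda_2=\lambda_3}U
-\Res_{\lambda_2=\lambda_3}\Res_{\lambda_1=\lambda_3}U
=\Res_{\lambda_2=\lambda_3}\Res_{\lambda_1=\lambda_2}U .
\]
We compute each inner residue from (\ref{fac}) and (\ref{res}), and then each
outer one from (\ref{res}). The derivative term of the inner residue drops out
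on the right, and gives derivatives in $\lambda_3$ on the left. By the remark,
\[
[\phi_1,[\phi_2,\phi_3]]-[\phi_2,[\phi_1,\phi_3]]=[[\phi_1,\phi_2],\phi_3].
\]

\begin{pro}\label{cla}
If $\omega$ has a double pole, then $d=4$ and $X$ has the form (\ref{dev}).
Take $\lambda=p$, $\xi=(k_x,k_z)$ and $b=k_x-pk_z$. For a suitable rational
polarization and some $\vartheta\in\K$,
\begin{equation}\label{nf}
\sigma=1,\qquad \gamma=b_1'-b_2'+\vartheta\,(b_1b_2'-b_2b_1').
\end{equation}
\end{pro}
\noindent{\em Proof.} We write $\sigma_{12,3}=\sigma(\xi_{12},\xi_3)$ and so on.
By Proposition~\ref{lie}, $\sigma$ is symmetric and $\gamma$ is skew.

{\em Step 1: normalization of $\sigma$.} The coefficient of
$\phi_1''\phi_2\phi_3$ in the Jacobi identity gives
$\sigma_{1,2}\sigma_{12,3}=\sigma_{1,3}\sigma_{13,2}$, that is,
\begin{equation}\label{coc}
\sigma_{1,2}\,\frac{\sigma_{12,3}}{\sigma_{1,3}\sigma_{2,3}}
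=\frac{\sigma_{13,2}}{\sigma_{3,2}}.
\end{equation}
Put $\xi_3=T\xi_0$ with $\xi_0$ generic and let $T\to\infty$. The right-hand
side tends to $1$. So $\sigma_{1,2}=\rho_1\rho_2/\rho_{12}$, where $\rho(\xi)$
is the leading coefficient of $\sigma(\xi,T\xi_0)$. Replacing $e$ by $e/\rho$,
we get $\sigma=1$. The coefficients of $\phi_1'\phi_2\phi_3$ and
$\phi_1\phi_2\phi_3$ now give
\begin{gather}
b_2(\gamma_{12,3}-\gamma_{1,3}-\gamma_{2,3}-b_3')
=b_3(\gamma_{13,2}-\gamma_{1,2}-\gamma_{3,2}-b_2'),\label{j1}\\
\sum_{\mathrm{cyclic}}\bigl(b_3\gamma_{1,2}'+\gamma_{1,2}\gamma_{12,3}\bigr)=0.
\label{j0}
\end{gather}

{\em Step 2: the poles of $\gamma$.} A pole of $\gamma_{1,2}$ must be shared by
another term of (\ref{j1}). So each irreducible factor $\pi$ of the denominator
of $\gamma_{1,2}$ depends on only one of $\xi_1,\xi_2,\xi_{12}$. Along
$\pi(\xi_{12})=0$ equation (\ref{j1}) shows that
$\gamma_{1,2}/b_2+\gamma_{12,3}/b_3$ is regular. Hence $\gamma_{1,2}$ has a pole
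along $\pi(\xi_1)=0$ if and only if it has one along $\pi(\xi_{12})=0$.
Antisymmetrizing in $1,2$, we see that $b_{12}\gamma_{1,2}$ is regular along the
latter. So the only possible factor is $\pi=b$, the pole is simple, and along
$b_{12}=0$
\[
\gamma_{1,2}\equiv\frac{b_2\,r(\xi_{12})}{b_{12}},\qquad
\gamma_{12,3}\equiv-\frac{b_3\,r(\xi_{12})}{b_{12}}
\]
for a rational function $r$ on the hyperplane $b=0$. The double pole of
(\ref{j0}) along $b_{12}=0$ gives
\begin{equation}\label{rr}
r\,(r+b')=0 .
\end{equation}

Equation (\ref{j1}) has the solution $\gamma^0=b_1'-b_2'$, for which $r=0$. With
$\theta=-b'/b$ it also has the solution
\[
\gamma^*=b_1\theta_2+b_1'+b_2(\theta_{12}-\theta_1)
=(\theta_2-\theta_1)\,\frac{b_1^2+b_1b_2+b_2^2}{b_{12}},
\]
for which $r=-b'$. Indeed, for $\gamma^*$ both sides of (\ref{j1}) equal
\[
b_2b_3(\theta_{123}-\theta_{12}-\theta_{13}-\theta_{23}
+\theta_1+\theta_2+\theta_3).
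\]
So $\gamma$ differs from $\gamma^0$ or from $\gamma^*$ by a skew polynomial
$\delta$ which solves (\ref{j1}) with the terms $b_2',b_3'$ omitted.

{\em Step 3: polynomial solutions.} Putting $\xi_1=0$ gives
$\delta(0,\xi)=\kappa b(\xi)$ with $\kappa\in\K$. Subtract the solution
$\kappa(b_2-b_1)$. The terms of first order in $\xi_2$ then show that the part
of $\delta$ linear in its second argument is a skew bilinear form $\Theta$.
Subtract this solution as well.

Now take the terms of second order in $\xi_2$, at $\xi_2=v$ with $b(v)=1$. They
give $\p_1\delta_{1,3}=b_3S$, where $\p_i$ is the derivative in $\xi_i$ along
$v$ and $S$ is a symmetric polynomial in $\xi_1,\xi_3$. By skew-symmetry
$\p_3\delta_{1,3}=-b_1S$, so $(2+b_1\p_1+b_3\p_3)S=0$. This operator is
injective on polynomials. Hence $S=0$ for all such $v$, and what remains of
$\delta$ is zero. Thus $\delta=\kappa(b_2-b_1)+\Theta$.

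{\em Step 4: the case $\gamma=\gamma^*+\delta$ does not occur.} Complete $b,b'$
to a basis of linear forms. In the part of (\ref{j0}) which is homogeneous of
degree two in the $\xi_i$, take the terms quadratic in
$\theta_1,\theta_2,\theta_3$. They form the left-hand side $J$ of (\ref{j0}) for
$\gamma^*$, computed with $b'=-\theta b$ and $\theta'=\theta^2$. Adding $1$ to
all the $\theta_i$ leaves $\gamma^*$ unchanged and adds $\gamma^*$ to its
derivative. So it adds $\sum_{\mathrm{cyclic}}b_3\gamma^*_{1,2}$ to $J$. This
sum has a pole along $b_{12}=0$, so $J$ cannot vanish identically.

{\em Step 5: conclusion.} We are left with $\gamma=\alpha_1-\alpha_2+\Theta$,
where $\alpha=b'-\kappa b$. At $\xi_3=0$ the part of degree two of (\ref{j0})
reads $b_1\alpha_2'=b_2\alpha_1'$, so $\alpha'$ is a multiple of $b$. Thus $b$
satisfies a scalar linear differential equation of second order, and lies in a
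constant two-dimensional space of forms. A vector $\xi$ annihilated by this
space would give a vector common to all rulings. Hence $d-2=2$.

Write $\xi=(k_x,k_z)$. Then $b$ is proportional to $k_x-pk_z$ with a nonconstant
$p\in\K$. The above holds for any choice of $\lambda$ and any normalization of
$b$, so we take $\lambda=p$ and $b=k_x-pk_z$. For $\eta=k((p,1),p)$ we have
$\eta'=k((1,0),p)$, which gives (\ref{dev}) with $a=k_z=-b'$. Now $b''=0$, so
the condition on $\alpha'$ gives $\kappa=0$. Finally, $\Theta$ is a multiple of
$b_1b_2'-b_2b_1'$, and (\ref{nf}) follows.

\medskip

Multiplying $e$ by $\exp(\vartheta b)$ removes $\vartheta$ from (\ref{nf}). Then
(\ref{br}) is exactly the contact bracket (\ref{cb}) of the functions
$\phi_i(p)\exp(k_{i,x}x+k_{i,z}z)$. Formula (\ref{om}) becomes (\ref{univ}) once
$b_1$ is evaluated at $p_1$.

We can now finish the proof of Theorem~\ref{t1}. If $\I=\emptyset$,
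Proposition~\ref{lin} gives (i). Otherwise Proposition~\ref{cone} applies, and
genuine nonlinearity means that $w(k,k)\neq0$ for generic $k$. If this holds,
then near $(k,k)$ the function $D_{12}$ vanishes only on $\I$. It is therefore a
unit times a power of $\lambda_1-\lambda_2$, and the power is even by symmetry.
So the pole is double. Conversely, if the pole is double, then (\ref{univ}) and
the leading term of $D_{12}$ found after (\ref{bar}) give $w(k,k)\neq0$. Thus a
simple pole gives (ii), and a double pole gives (iii).

\section{Rigidity}\label{rig}

Here we prove Theorem~\ref{t2}. Putting $\ep=0$, we see that the undeformed
system is elastic. It has $\I\neq\emptyset$, so Sections~\ref{rul} and \ref{con}
apply to it. Let $X_\ep$ be the formal hypersurface $D_\ep=0$.

\medskip

\noindent{\em Proof of (a).} Take a generic ruling $\Pi$ and generic
$k_1,k_2,k_3\in\Pi$. At $\ep=0$ the function $D_\ep(k_{12})$ on $X_\ep^2$ has a
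simple or double zero along $\lambda_1=\lambda_2$. By Weierstrass preparation it
is a unit times a monic polynomial in $\lambda_1$ of degree one or two. In the
second case the discriminant is zero or, at a generic point, a power of $\ep$
times a unit. So the polynomial splits into linear factors over the power series
in $\tau=\ep^{1/2}$ and the local coordinates.

Since $\omega$ has a pole at $\tau=0$, one of these factors $\zeta$ divides the
deformed $w$ to a lower power than it divides $D_\ep(k_{12})$. Choose
$\tilde\zeta$ in the same way at $(k_{12},k_3)$. Let $\cO$ be the ring of power
series in $\tau$ and the coordinates on $X_\ep^3$ at $(k_1,k_2,k_3)$. We claim
that the prime ideal $\mathfrak p=(\zeta,\tilde\zeta)$ contains $D_\ep(k_{13})$
or $D_\ep(k_{23})$.

If it does not, then $u_{13}$ and $u_{23}$ lie in $\cO_{\mathfrak p}$, and
elasticity gives (\ref{ideal}) in $\cO_{\mathfrak p}$. The germ
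$\{\zeta=\tilde\zeta=0\}$ maps submersively onto the germs $\{\zeta=0\}$ and
$\{\tilde\zeta=0\}$ in $X_\ep^2$, because it does so at $\tau=0$. Hence the
cofactors of the powers of $\zeta$ and $\tilde\zeta$ are units in
$\cO_{\mathfrak p}$. We get the same contradiction as in
Proposition~\ref{jac}, and the claim follows.

Say $D_\ep(k_{13})\in\mathfrak p$. Fix the value of $k_{12}$ in $X_\ep$. The
equations $\zeta=0$ and $\tilde\zeta=0$ then define smooth germs $B\ni k_1$ and
$Y\ni k_3$ of codimension two. They reduce to $\Pi$ at $\tau=0$, and
$B+Y\subset X_\ep$.

The proof of Proposition~\ref{sum} uses only differentiation, linear algebra and
evaluation at points where finitely many nonzero series do not vanish. So it
applies over the field $\C((\tau))$, with points whose coordinates lie in
$\tau\C[[\tau]]$. The conormals of $X_\ep$ span a space of dimension $d$ over
this field, since those of $X$ do so over $\C$. Therefore $B$ is affine:
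\[
D_\ep\bigl(c+h(\xi)\bigr)=0\quad\mbox{in }\C[\xi][[\tau]],
\]
where $c=O(\tau)$, the map $h=h_0+O(\tau)$ is linear, and $h_0$ parametrizes
$\Pi$.

Suppose that $j$ is the first index for which $D$ does not divide $D^{(j)}$.
Then $D_\ep$ is a unit times $D+\ep^jD^{(j)}+O(\ep^{j+1})$. Every coefficient of
$D(c+h(\xi))$ has degree at most $N$ in $\xi$. Taking the coefficient of
$\tau^{2j}$, and in it the terms of degree $N+j$, we get $D^{(j)}(h_0(\xi))=0$.
So $D^{(j)}$ vanishes on a generic ruling and is divisible by $D$, a
contradiction.

Finally, for a difference scheme we would have
$D_\ep(k)=\ep^{-N}\hat D(\ep k)$, where
$\hat D=\sum_n q_n(k')\exp(n\cdot k'')$ is a finite sum and $k'$, $k''$
correspond to the continuous and the discrete variables. By what was just
proved, $\hat D$ vanishes on the line through each $k\in X$. For generic $k$ the
numbers $n\cdot k''$ are distinct, so each polynomial $q_n$ vanishes on $X$. As
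$D$ depends on $k''$ and $q_n$ does not, $\hat D=0$, which is absurd.

\medskip

\noindent{\em Proof of (b).} By (a), $X_\ep=X$. Take a polarization
$e_\ep=e+O(\ep)$ with rational coefficients, where $e$ is normalized as in
Proposition~\ref{cla}. Let $\I_\ep\supset\I$ be the union of the components of
$\{D_{12}=0\}$ along which some coefficient of $u_{12}$ has a pole.
Proposition~\ref{jac} holds for $\I_\ep$, with the same proof in the ring of
power series over $\C((\ep))$. Hence Proposition~\ref{cone} holds for it too.
Thus $\I_\ep$ is irreducible and equals $\I$. We obtain a bracket (\ref{br})
whose coefficients are series in $\ep$, and it satisfies the Jacobi identity.

We first make $\sigma=1$. Each coefficient $\varsigma$ of $\log\sigma$ is
rational and satisfies the additive form of (\ref{coc}),
\[
\varsigma_{1,2}+\varsigma_{12,3}-\varsigma_{1,3}-\varsigma_{2,3}
=\varsigma_{13,2}-\varsigma_{3,2}.
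\]
Put $\xi_3=T\xi_0$ and take the constant term of the expansion at $T=\infty$. On
the left we get $\varsigma_{1,2}+\rho_{12}-\rho_1-\rho_2$ with a rational
$\rho$. On the right we get a polynomial in $\xi_1$, which by symmetry is a
polynomial in $\xi_2$ too.

So we may assume that $\varsigma$ is a polynomial, homogeneous of some degree
$j$. Differentiate the last identity in $\xi_3$ at $\xi_3=0$ and apply Euler's
formula. This gives $j\varsigma=\chi_{12}-\chi_1-\chi_2$, where $\chi(\xi)$ is
the derivative of $\varsigma(\xi,T\xi)$ at $T=0$. Constants have this form as
well. Hence we can rescale $e_\ep$ by a series $1+O(\ep)$ with rational
coefficients so that $\sigma=1$.

The analysis of the linear equation (\ref{j1}) in Steps 2 and 3 applies to each
coefficient of $\gamma$. Equation (\ref{rr}) holds for the series $r=O(\ep)$, so
$r=0$. Step 5 then gives (\ref{nf}) with a series
$\vartheta_\ep=\vartheta+O(\ep)$. Multiply $e_\ep$ by
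$\exp((\vartheta_\ep-\vartheta)b)$, which is a series with rational
coefficients. The deformed and undeformed systems now have the same polar part
of $\omega$.

It remains to run the proof of Proposition~\ref{equiv}, starting from
$P_1=1+(e_\ep-e)\ell$ and enlarging $q$ at each order in $\ep$. For $m\geq2$ the
right-hand sides are $O(\ep)$, so we can take $P_m=O(\ep)$. Theorem~\ref{t2} is
proved.

\section{Contact Lax pairs}\label{clp}

Here we prove Theorem~\ref{t3}. Evaluate $f,g$ at $\bu_0$ and put
\[
\sF(k,p)=k_y-f'k_x-(f-pf')k_z,\qquad \sG(k,p)=k_t-g'k_x-(g-pg')k_z .
\]
The equations $\sF=\sG=0$ define the plane $\Pi_p$ spanned by $\eta(p)$ and
$\eta'(p)$. Let a vector $v$ produce the variations $\delta f,\delta g$ of the
Lax functions. The components of $A(k)v$ are then the coefficients of
$\sG\,\delta f-\sF\,\delta g$ as a polynomial or rational function of $p$.

Suppose that $A(k)v=0$, where $k$ is generic in $\C^4$ or in $\bigcup_p\Pi_p$.
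Then $(\delta f,\delta g)=h\cdot(\sF,\sG)$ for a rational function $h(p)$. In
both classes $h$ vanishes at infinity. In class (\ref{rat}) it is regular at
$v_i$ and $\tilde v_j$, where $\sF$ or $\sG$ has a double pole. So $h$ can have
poles only at the common zeros of $\sF$ and $\sG$. For generic $k\in\C^4$ there
are none, so $v=0$. Thus $D\neq0$.

\medskip

\noindent{\em Nondegeneracy.} For $k\in\Pi_p$, evaluation at $p$ is a left null
vector of $A(k)$. So $D$ vanishes on the tangent developable of the curve $\eta$
in $\mathbb{P}^3$. This curve is not planar. Hence a generic point of the
developable lies on just one $\Pi_p$, and the conormals, which are the
osculating planes, span a space of dimension four. The degree of the developable
is the number of zeros of a generic linear combination of the Pl\"ucker
coordinates
\[
1,\quad f',\quad g',\quad f-pf',\quad g-pg',\quad fg'-gf'.
\]
This is $n_1+n_2+1$ for (\ref{pol}) with $n_1\neq n_2$, and $2(n_1+n_2)$ for
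(\ref{rat}). In both cases it equals $N=\deg D$. So $D$ is irreducible and the
system is nondegenerate.

\medskip

\noindent{\em Genuine nonlinearity.} Let $k=a\eta(p_0)+b\eta'(p_0)$ be generic
and $v=e(k)$. We have $\p_p(\sF,\sG)=-(k_x-pk_z)(f'',g'')$, so the nonzero
function $h$ has a simple pole at $p_0$. Let $\nu$ be the conormal of $X$ along
$\Pi_{p_0}$. Its $(k_y,k_t)$-components are $(g''(p_0),-f''(p_0))$, so
\[
\nu\cdot\delta\eta(p)=h(p)\bigl(g''(p_0)\sF-f''(p_0)\sG\bigr).
\]
The last factor has a zero of order exactly two at $p_0$, because
$f''g'''\neq g''f'''$ there. So $\nu\cdot\delta\eta$ has a simple zero. The
variation $v$ therefore moves $X$ at $k$ by
$\nu\cdot(a\,\delta\eta+b\,\delta\eta')(p_0)\neq0$, as required.

\medskip

\noindent{\em Elasticity.} Let (\ref{def}) admit (\ref{dlax}); the undeformed
system is a special case. For arbitrary $\bu$ and $\psi$ put $E_1=\psi_y-L_1$
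and $E_2=\psi_t-L_2$, and let $\dot L_i$ be the linearization of $L_i$ in
$\psi$. Cross-differentiation gives
\begin{equation}\label{cross}
(\p_t-\dot L_2)E_1-(\p_y-\dot L_1)E_2=-\Delta(\mathcal{F}[\bu]).
\end{equation}
For $\bu=\bu_0$ the pair has the solutions $\psi_0=a_0\,\eta(p)\cdot(x,y,z,t)$,
where $a_0\neq0$ is fixed and $p$ ranges over an open set. On them the operators
$\p_y-\dot L_1$ and $\p_t-\dot L_2$ have symbols $\sF_\ep=\sF+O(\ep)$ and
$\sG_\ep=\sG+O(\ep)$. At $\ep=0$ the symbol $\Delta(k,p)$ is $a_0$ times
evaluation at $p$.

Near a generic point of $X$ with $p$ in this open set, solve $\sF_\ep(k,p)=0$
for $p=p(k)$. By the linearization of (\ref{cross}), $\Delta(k,p(k))$ is a left
null vector of the deformed matrix $A(k)$ on the smooth hypersurface
$\sG_\ep(k,p(k))=0$. So this hypersurface is $X_\ep$, and there
$\Delta(k,p(k))$ is a nonzero multiple of $e^*(k)$.

Let $m\geq3$ and take a generic point of a component of $\{D_{[m]}=0\}$, with
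$k_{[m]}\in\Pi_{p_0}$. By Proposition~\ref{gen} we can choose it with $p_0$ in
our open set, and $D_{[m]}$ has a simple zero there. No proper nonempty subset
$I\subset[m]$ has $k_I\in\Pi_{p_0}$. Indeed, its complement would have the same
property, and one of the two sets has at least two elements, contrary to
Proposition~\ref{gen}.

Restrict to $D_\ep(k_{[m]})=0$ and put $p=p(k_{[m]})$. Let $\bu$ be $\bu_0$ plus
the multi-wave solution without its term $I=[m]$. Then $\mathcal{F}[\bu]$
consists of a single term, with $I=[m]$, whose coefficient is $-Q$, where $Q$ is
the right-hand side of (\ref{rec}). We look for
\[
\psi=\psi_0+\sum_{I\neq\emptyset,[m]}\psi_I\exp(k_I\cdot x)\prod_{i\in I}c_i .
\]
Suppose that the coefficients of $E_1$ and $E_2$ vanish for all proper subsets
of $I$. If $I\neq[m]$, then (\ref{cross}) gives
\[
\sG_\ep(k_I,p)E_{1,I}=\sF_\ep(k_I,p)E_{2,I}.
\]
One of the two symbols is invertible, say $\sF_\ep$. We choose $\psi_I$ so that
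$E_{1,I}=0$, and then $E_{2,I}=0$ as well.

For $I=[m]$ both symbols vanish, and (\ref{cross}) gives
$\Delta(k_{[m]},p)Q=0$. Thus $e^*Q$ is divisible by $D_\ep(k_{[m]})$, and
$u_{[m]}$ has no pole along our component. So the deformation is elastic. A
genuinely nonlinear system has $\I\neq\emptyset$, so Theorem~\ref{t2} applies,
and Theorem~\ref{t3} is proved.

\section{Examples}\label{exa}

\subsection*{\em Example 1}
For $n_1=1$ and $n_2=2$ the Lax functions (\ref{pol}) give the four-component
generalization of the dispersionless KP equation found in \cite{s}. Here $\eta$
is a twisted cubic, and $D$ is the discriminant of a binary cubic form.

In three variables the dispersive term of the KP equation splits the double pole
of $u_{12}$ into two simple poles. The sets $B$ and $Y$ of Section~\ref{rul} are
then curves, and their sums fill the dispersion surface. Proposition~\ref{sum}
forbids the analogous configuration in four variables. By Theorem~\ref{t3}, no
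deformation of this four-component system and its Lax pair plays the role of the
KP equation.

\subsection*{\em Example 2}
For the second heavenly equation
$u_{xt}-u_{yz}+u_{xx}u_{yy}-u_{xy}^2=0$ the variety $X$ is a quadric, ruled by
the planes $k_z=\lambda k_x$, $k_t=\lambda k_y$. A short computation gives
\[
u_{12}=\frac{k_{1,x}k_{2,y}-k_{2,x}k_{1,y}}{\lambda_1-\lambda_2},
\]
as in case (ii) of Theorem~\ref{t1}. Strachan's Moyal deformation \cite{st}
changes the numerator and leaves the linear part of the equation intact, in
agreement with Theorem~\ref{t2}(a). By Theorem~\ref{t2}(b), the contact systems
do not have even this kind of deformation.

\subsection*{\em Example 3}
The equation $(u_t+uu_x+u_{xxx})_x+u_{yy}+u_{zz}=0$ is nondegenerate, and its
$D$ is not homogeneous. Here $w=-(k_{1,x}+k_{2,x})^2$, which by
Proposition~\ref{gen} vanishes on no component of $\{D_{12}=0\}$. So
$\I\neq\emptyset$. By Theorem~\ref{t1} and Proposition~\ref{sym} the equation is
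not elastic and has no quasi-local higher symmetry. This remains true whatever
terms of degree three and higher are added to it.

\end{document}
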